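\documentclass[12pt]{amsart}

\usepackage{amssymb}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\Ree}{{\mathbb R}}
\newcommand{\Tee}{{\mathbb T}}
\newcommand{\En}{{\mathbb N}}
\newcommand{\Zee}{{\mathbb Z}}
\newcommand{\fA}{{\mathcal A}}
\newcommand{\fC}{{\mathcal C}}
\newcommand{\fL}{{\mathcal L}}
\newcommand{\fT}{{\mathcal T}}
\newcommand{\fU}{{\mathcal U}}
\newcommand{\fW}{{\mathcal W}}
\newcommand{\fX}{{\mathcal X}}
\newcommand{\eps}{\varepsilon}
\newcommand{\wbar}[1]{\overline{#1}}
\newcommand{\what}[1]{\widehat{#1}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

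\title[Topologies, compact subgroups and extensions]{Weakly almost periodic topologies, compact subgroups and compact extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ruppert and Spronk related the weakly almost periodic group topologies on a group $G$ to the central idempotents of $G^\fW$. We remove centrality and turn their Galois connection into a bijection: in any semitopological compactification, the compact subgroups correspond exactly to the left-invariant topologies which the compactification generates. We then determine how unitarizability and weak almost periodicity can fail in an extension by a given compact group. Spronk's question on unitarizable topologies has a negative answer on every non-compact locally compact abelian group, and a positive answer for a given kernel exactly when that kernel has trivial centre. We also obtain a non-trivial monothetic Polish group whose weakly almost periodic functions are all constant.
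\end{abstract}

\maketitle

\section{Introduction}

\subsection{The correspondence of Ruppert and Spronk}
Let $(G,\tau_G)$ be a topological group, $\fW(G)$ its algebra of weakly almost periodic functions, and $G^\fW$ the spectrum of that algebra. A group topology $\tau\subseteq\tau_G$ belongs to $\fT(G)$ if it is generated by weakly almost periodic functions, and to $\fT_u(G)$ if it is generated by $\tau$-continuous positive definite functions. Write $G_\tau$ for the Hausdorff completion of $(G,\tau)$ in the two-sided uniformity. For group topologies, $\tau_1\subseteq_c\tau_2$ means that $\tau_1\subseteq\tau_2$ and that $G_{\tau_2}\to G_{\tau_1}$ is open with compact kernel.

Extending work of Ruppert \cite{Rup90} on abelian groups, Spronk \cite[Theo.\ 2.8]{Spr} constructed monotone maps $E$, from $\fT(G)$ to the central idempotents of $G^\fW$, and $T$, in the other direction, such that
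\begin{equation}\label{eq:spronk}
E\circ T=\mathrm{id},\qquad \tau\subseteq_cT\circ E(\tau),\qquad
\tau_1\subseteq_c\tau_2\ \Rightarrow\ E(\tau_1)=E(\tau_2).
\end{equation}
He found a parallel pair $(P,T_u)$ for $\fT_u(G)$ and the weak operator closure $G^\varpi$ of $G$ in its universal unitary representation. The ranges of $T$ and $T_u$ are denoted by $\wbar\fT(G)$ and $\wbar\fT_u(G)$.

This leaves three matters unsettled. Non-central idempotents are not described. The topology $T\circ E(\tau)$ is shown to be a maximal cocompact extension of $\tau$ only within $\fT(G)$. Finally, the relation between the two correspondences is left open: \cite[Question 5.3]{Spr} asks whether $\tau\in\fT_u(G)$, $\tau'\in\fT(G)$ and $\tau\subseteq_c\tau'$ force $\tau'\in\fT_u(G)$. We settle all three.

\subsection{Plan}
Theorem \ref{theo:bijection} gives, for any semitopological compactification $S$ of $G$, a bijection between all compact subgroups of $S$ and all left-invariant topologies generated by $\fC(S)$. The idempotents, central or not, correspond to the maximally cocompact topologies. Both of Spronk's correspondences are special cases. Theorem \ref{theo:decomp} gives the associated decompositions. The arguments here are soft. They have precedents in Pym's work on idempotent measures \cite{Pym}, and in the correspondence between idempotent Keisler measures and type-definable subgroups of stable groups \cite{ChGa}.

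The harder result is Theorem \ref{theo:extension}. In an extension of a unitarizable group by a compact group $K$, the common kernel of the unitary representations can be any closed subgroup of the centre of $K$, and nothing else. This remains so if the extension is required to be weakly almost periodic. The analogous kernel for weakly almost periodic functions can be any closed connected subgroup of the centre, and nothing else.

Theorem \ref{theo:lca} determines the locally compact abelian groups on which these failures occur. In particular, Spronk's question has a negative answer for $G=\Zee$, with a kernel of order two. Theorem \ref{theo:trivial} produces a monothetic Polish group with only constant weakly almost periodic functions, which answers the question in \cite[Rem.\ 3.9(ii)]{Spr}.

The closest examples known to us are the following. Glasner and Weiss \cite{GlWe}, building on Banaszczyk \cite{Ban}, showed that $\fT_u(\Zee)\neq\fT(\Zee)$. Megrelishvili \cite{Meg01} showed that the non-abelian group $H_+[0,1]$ has only constant weakly almost periodic functions. Ferri and Galindo \cite{FeGa} showed that these functions do not generate the topology of $c_0$, although they separate its points.

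\section{Left-invariant topologies and compact subgroups}

\subsection{Modules over a compactification}
Fix a compact Hausdorff semigroup $S$ with separately continuous product, and a continuous homomorphism $G\to S$ with dense range. We suppress this map, write $1$ for the identity of $S$, and write $\wbar U$ for the closure in $S$ of the image of $U\subseteq G$. We regard $\fA=\fC(S)$ as an algebra of functions on $G$. Idempotents are ordered by $e\leq e'$ if $ee'=e'e=e$. The identity of a subgroup of $S$ may be any idempotent.

\begin{theorem}\label{theo:ruppert}
{\rm \cite[II.4.13(iv)]{Rup84}} Each non-empty closed subsemigroup $\Sigma$ of $S$ has a smallest ideal $K(\Sigma)$, and this is a compact topological group.
\end{theorem}

For $S=G^\fW$ the proof is reviewed in \cite[Theo.\ 2.7]{Spr}. In general $S$ is a quotient of the weakly almost periodic compactification of the discrete group $G$, and one pulls $\Sigma$ back. We note three consequences. First, $K(\Sigma)$ lies in every one-sided ideal of $\Sigma$, since it meets that ideal and is a group. Second, a subgroup which is a left ideal must therefore equal $K(\Sigma)$. Third, the identity $e$ of $K(\Sigma)$ lies below every idempotent $e'$ of $\Sigma$. Indeed $e'e=ee'e=ee'$ is an idempotent of $K(\Sigma)$.

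An {\it $S$-module} is a Banach space $\fX$ on which $S$ acts by linear contractions, with $1$ acting as the identity, such that each map $s\mapsto s\xi$ is weakly continuous. By Grothendieck's theorem \cite{Gro}, $\fA$ is a module under $s\cdot u(t)=u(ts)$, and hence so is each $\fA^m$ with the maximum norm. After renorming, a unital weakly almost periodic representation of $G$ is a $G^\fW$-module. For a compact subgroup $K$ of $S$, the weak integral
\[
M_K\xi=\int_Kk\xi\,dk
\]
against normalized Haar measure is a contractive projection onto the space $\fX^K$ of $K$-fixed vectors.

The argument for (i) below is the one used by Megrelishvili \cite{Meg99} to compare weak and strong operator topologies.

\begin{lemma}\label{lem:kadec}
Let $\xi$ be a vector in an $S$-module.

{\bf (i)} The identity map of $S\xi$ is weak-to-norm continuous at each $\eta$ with $S\eta=S\xi$.

{\bf (ii)} If $e$ is an idempotent and $\xi\in Se\xi$, then $e\xi=\xi$.
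\end{lemma}

\begin{proof}
(i) By Namioka's theorem \cite{Nam}, the weakly compact set $S\xi$ has a non-empty relatively weakly open subset $O$ of diameter less than $\eps$. As $G\eta$ is weakly dense in $S\xi$, some $g\eta$ lies in $O$. Then $g^{-1}O$ is a relative weak neighbourhood of $\eta$ with the same diameter.

(ii) We have $S\xi=Se\xi$. Take $g_i$ in $G$ converging to $e$. Both $g_i\xi$ and $g_ie\xi$ converge weakly to $e\xi$, hence in norm by (i). Thus $\|\xi-e\xi\|=\|g_i\xi-g_ie\xi\|\to0$.
\end{proof}

\subsection{Left-invariant topologies}
Call a topology $\tau$ on $G$ {\it left-invariant} if left translations are homeomorphisms. Let $\fU(\tau)$ be its neighbourhood filter at $e_G$, let $\fA^\tau$ be the algebra of $\tau$-continuous members of $\fA$, and put
\[
S_\tau=\bigcap_{U\in\fU(\tau)}\wbar U.
\]
If $U\in\fU(\tau)$ is open and $g\in U$, then $g^{-1}U\in\fU(\tau)$, so $gS_\tau\subseteq\wbar U$. Hence $\wbar US_\tau\subseteq\wbar U$, and $S_\tau$ is a closed subsemigroup containing $1$. We set $K_\tau=K(S_\tau)$ and let $E(\tau)$ be the identity of $K_\tau$.

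\begin{lemma}\label{lem:continuous}
For a left-invariant topology $\tau$ and a vector $\xi$ in an $S$-module, the following are equivalent:
{\rm (a)} $g\mapsto g\xi$ is $\tau$-weakly continuous;
{\rm (b)} it is $\tau$-norm continuous;
{\rm (c)} $S_\tau$ fixes $\xi$;
{\rm (d)} $K_\tau$ fixes $\xi$.
Moreover $\fA^\tau=\fA^{K_\tau}$.
\end{lemma}

\begin{proof}
By compactness, a function $u$ in $\fA$ is $\tau$-continuous at $e_G$ exactly when it is constant on $S_\tau$. By left invariance this gives (a)$\Leftrightarrow$(c). It also shows that $u\in\fA^\tau$ exactly when $u(gs)=u(g)$ for all $g\in G$ and $s\in S_\tau$, that is, when $S_\tau$ fixes $u$. Lemma \ref{lem:kadec}(i) gives (a)$\Leftrightarrow$(b), and (c)$\Leftrightarrow$(d) holds since $K_\tau$ is an ideal of $S_\tau$.
\end{proof}

\begin{definition}
Let $\fL(S)$ be the set of left-invariant topologies $\tau$ which equal the initial topology $\sigma(G,\fA^\tau)$. For $\tau_1,\tau_2$ in $\fL(S)$ write $\tau_1\subseteq_b\tau_2$ if $\tau_1\subseteq\tau_2$ and for each $V\in\fU(\tau_2)$ there is a finite $F\subseteq G$ with $FV\in\fU(\tau_1)$. Call the $\subseteq_b$-maximal members of $\fL(S)$ {\it maximally cocompact}.
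\end{definition}

Let $\tau\in\fL(S)$. Since $|u(g)-u(1)|\leq\|g\cdot u-u\|$, Lemma \ref{lem:continuous} shows that the sets
\begin{equation}\label{eq:base}
V(\xi,\eps)=\{g\in G:\|g\xi-\xi\|<\eps\},\qquad \xi\in(\fA^\tau)^m,\ m\in\En,\ \eps>0,
\end{equation}
form a base of $\fU(\tau)$. They are symmetric and satisfy $V(\xi,\eps)^2\subseteq V(\xi,2\eps)$. Hence $\tau$ is a group topology exactly when it is invariant under conjugation.

\subsection{The correspondence}
For a compact subgroup $K$ of $S$ let $T(K)=\sigma(G,\fA^K)$. For an idempotent $e$ let $T(e)=T(\{e\})$. This is the topology induced by $g\mapsto ge$.

\begin{theorem}\label{theo:bijection}
The map $\tau\mapsto K_\tau$ is a bijection from $\fL(S)$ onto the set of all compact subgroups of $S$, with inverse $T$. For $\tau,\tau_1,\tau_2$ in $\fL(S)$:

{\bf (i)} $\tau_1\subseteq\tau_2$ if and only if $K_{\tau_2}K_{\tau_1}=K_{\tau_1}$, and in this case $E(\tau_1)\leq E(\tau_2)$;

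{\bf (ii)} $\tau$ is a group topology if and only if $gK_\tau g^{-1}=K_\tau$ for all $g$ in $G$;

{\bf (iii)} $\tau_1\subseteq_b\tau_2$ if and only if $K_{\tau_2}\subseteq K_{\tau_1}$, if and only if $\tau_1\subseteq\tau_2$ and $E(\tau_1)=E(\tau_2)$.

Consequently $E\circ T$ is the identity on the set of all idempotents of $S$, and $\tau\subseteq_bT\circ E(\tau)$. The map $E$ is an order isomorphism from the maximally cocompact topologies onto the idempotents, under which group topologies correspond to central idempotents.
\end{theorem}

\begin{proof}
(I) Let $K$ be a compact subgroup with identity $e$. The algebra $\fA^K$ is invariant under left translations, so $T(K)\in\fL(S)$. We claim that
\begin{equation}\label{eq:stab}
S_{T(K)}=\{s:u(s)=u(1)\text{ for all }u\in\fA^K\}=\{s:sK=K\}.
\end{equation}
The first set lies in the second by continuity. If $s$ is in the second, every basic $T(K)$-neighbourhood of $e_G$ is the trace on $G$ of an open set containing $s$, so $s$ is in the first. Also $\int_Kf(sk)\,dk=\int_Kf(k)\,dk$ for every $f\in\fA$, and comparing supports gives $sK=K$. Conversely, if $sK=K$ and $u\in\fA^K$, then $u(s)=u(se)=u(1)$. This proves (\ref{eq:stab}).

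Thus the group $K$ is a left ideal of $S_{T(K)}$, whence $K_{T(K)}=K$. For $\tau\in\fL(S)$, Lemma \ref{lem:continuous} gives $T(K_\tau)=\sigma(G,\fA^\tau)=\tau$. So we have a bijection.

(II) Write $K_j=K_{\tau_j}$ and $e_j=E(\tau_j)$. If $\tau_1\subseteq\tau_2$ then $K_2\subseteq S_{\tau_2}\subseteq S_{\tau_1}$, so $K_2K_1=K_1$ and $e_1\leq e_2$. If $K_2K_1=K_1$, then $kK_1=(ke_1)K_1=K_1$ for $k\in K_2$. Hence $K_2\subseteq S_{\tau_1}$ by (\ref{eq:stab}), and $\fA^{\tau_1}\subseteq\fA^{K_2}=\fA^{\tau_2}$. This is (i). The conjugate of $\tau$ by $g$ lies in $\fL(S)$ and has group $gK_\tau g^{-1}$, which gives (ii).

(III) The last two conditions of (iii) are equivalent by (i). Assume them, and let $V=V(\xi,\eps)$ be a basic $\tau_2$-neighbourhood as in (\ref{eq:base}). Then $e_1\xi=\xi$, so $Sk\xi=S\xi$ for $k\in K_1$. By Lemma \ref{lem:kadec}(i), the interior $O_k$ of
\[
\{s\in S:\|s\xi-k\xi\|<\eps/2\}
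\]
contains every $s$ with $s\xi=k\xi$. For $s\in S_{\tau_1}$ we have $s\xi=se_1\xi$ and $se_1\in K_1$. So finitely many $O_k$ cover $S_{\tau_1}$, and hence cover some $U\in\fU(\tau_1)$. Choose $g_k\in G$ lying in $O_k$. Every element of $G$ lying in $O_k$ belongs to $g_kV$. Thus $\tau_1\subseteq_b\tau_2$.

Conversely, assume $\tau_1\subseteq_b\tau_2$, and let $\xi\in\fA^{\tau_2}$ and $\eps>0$. Then $e_1\in\wbar{gV(\xi,\eps)}$ for some $g\in G$, so $\|e_1\xi-g\xi\|\leq\eps$. Hence $\xi$ lies in the norm closure of $Ge_1\xi$, and so in $Se_1\xi$. Lemma \ref{lem:kadec}(ii) gives $e_1\xi=\xi$. By (\ref{eq:stab}), $e_1\in S_{\tau_2}$, so $e_2\leq e_1$. With (i) we get $e_1=e_2$.

By (iii), $\tau$ is maximally cocompact exactly when $K_\tau$ is a singleton. The remaining assertions follow from (i)--(iii).
\end{proof}

\begin{remark}\label{rem:compare}
{\bf (i)} For $S=G^\fW$ the group topologies in $\fL(S)$ form $\fT(G)$. By (\ref{eq:stab}), $S_\tau$ is the semigroup so denoted in \cite{Spr}, so our $E$ and $T$ extend the maps of (\ref{eq:spronk}). The relations $\subseteq_b$ and $\subseteq_c$ agree on $\fT(G)$. Indeed, (\ref{eq:spronk}) and the Cauchy filter criterion \cite[Lem.\ 2.6]{Spr} show that $\tau_1\subseteq_c\tau_2$ exactly when $\tau_1\subseteq\tau_2$ and $E(\tau_1)=E(\tau_2)$.

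{\bf (ii)} For $S=G^\varpi$ the group topologies in $\fL(S)$ form $\fT_u(G)$, and we recover $(P,T_u)$. To see this, note that coefficients of unitary representations are dense in $\fA$, and that for a group topology $\tau$ the projection $M_{K_\tau}$ sends them to coefficients of $\tau$-continuous subrepresentations.
\end{remark}

\begin{example}
Let $G$ be the symmetric group of $\En$ and $S$ its weak operator closure on $\ell^2(\En)$, the semigroup of partial injections. Only two idempotents are central. The theorem accounts for all the projections $1_J$, $J\subseteq\En$: the topology $T(1_J)$ is that of pointwise convergence on $J$.
\end{example}

\subsection{Decompositions}
The next result extends the decompositions of \cite[Sec.\ 3]{Spr} to non-central idempotents. The description of $\mu$ in its proof could also be deduced from \cite{Pym} and Theorem \ref{theo:ruppert}.

\begin{theorem}\label{theo:decomp}
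{\bf (i)} Let $\tau$ be any left-invariant topology and $\fX$ an $S$-module. Then $M_{K_\tau}$ projects onto the space of $\tau$-continuous vectors, and its kernel is
\[
\{\xi:0\in\wbar{\mathrm{conv}}(U\xi)\text{ for all }U\in\fU(\tau)\}.
\]
If $K_\tau$ is a singleton, the closed convex hull may be replaced by the weak closure.

{\bf (ii)} The positive unital projections on $\fA$ which commute with left translations are exactly the maps $M_{K_\tau}$, $\tau\in\fL(S)$. The decompositions of $\fA$ into a unital C*-subalgebra and a closed ideal, both left translation invariant, are exactly
\[
\fA=\fA^\tau\oplus\{u:E(\tau)\cdot u=0\},\qquad\tau\text{ maximally cocompact}.
\]
\end{theorem}

\begin{proof}
(i) Put $M=M_{K_\tau}$. Its range is given by Lemma \ref{lem:continuous}. Since $K_\tau\xi$ lies in the weak closure of each $U\xi$, vectors in $\ker M$ have the stated properties. If $M\xi\neq0$, choose $\lambda\in\fX^*$ with $\lambda(M\xi)=1$. As $Ms=M$ for $s\in S_\tau$, we have $\re\lambda(Mg\xi)>1/2$ for $g$ in some $U\in\fU(\tau)$. So $0\notin\wbar{\mathrm{conv}}(U\xi)$.

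(ii) Each $M_K$ is such a projection. Conversely, let $\Pi$ be one, and let the probability measure $\mu$ on $S$ represent $u\mapsto\Pi u(1)$. Then $\Pi u(s)=\int u(st)\,d\mu(t)$ for $s\in G$, and hence for all $s\in S$ by Grothendieck's theorem. Let $\Sigma$ be the closed subsemigroup generated by the support of $\mu$, and let $K=K(\Sigma)$.

For real $u$, the function $h=\Pi u$ satisfies $\Pi h=h$. So the set where $h|_\Sigma$ is maximal is a right ideal of $\Sigma$, and contains $K$. The same holds for the minimum. Thus $h$ is constant on $\Sigma$, with value $\int h\,d\mu=h(1)=\int u\,d\mu$. This says that $\mu$ is invariant under left multiplication by each $k\in K$. It is therefore carried by $k\Sigma\subseteq K$, and is the Haar measure of $K$.

Decompositions of the stated kind correspond to multiplicative $\Pi$, that is, to point masses $\mu$. Now apply Theorem \ref{theo:bijection}.
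\end{proof}

\section{Compact extensions}

\subsection{Definitions and main result}
A Hausdorff group $H$ is {\it weakly almost periodic} if its topology lies in $\fT(H)$, and {\it unitarizable} if it lies in $\fT_u(H)$. For any topological group $H$, the groups of units of $H^\fW$ and $H^\varpi$ are complete topological groups \cite[II.4.4, II.4.6]{Rup84}, which are respectively weakly almost periodic and unitarizable. Both classes are closed under subgroups, products and completions. Put
\[
N_\fW(H)=\ker(H\to H^\fW)\ \subseteq\ N_u(H)=\ker(H\to H^\varpi).
\]

\begin{theorem}\label{theo:extension}
Let $K$ be a compact group with centre $Z$, and let $H$ range over the Hausdorff groups containing $K$ as a normal subgroup.

{\bf (i)} If $H/K$ is unitarizable, then $N_u(H)$ is a closed subgroup of $Z$ and $H/N_u(H)$ is unitarizable. Every closed subgroup of $Z$ occurs in this way, with $H$ weakly almost periodic.

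{\bf (ii)} If $H/K$ is weakly almost periodic, then $N_\fW(H)$ is a closed connected subgroup of $Z$ and $H/N_\fW(H)$ is weakly almost periodic. Every closed connected subgroup of $Z$ occurs in this way, with $H/K$ unitarizable.

If $K$ is abelian, the examples may be taken abelian.
\end{theorem}

So every weakly almost periodic extension of a unitarizable group by $K$ is unitarizable if and only if $Z$ is trivial. Every extension of a weakly almost periodic group by $K$ is weakly almost periodic if and only if $Z$ is totally disconnected. The proof occupies the rest of this section. We first record how the two closure operators compare.

\begin{corollary}
Let $G$ be unitarizable and $\tau\in\fT_u(G)$. Then $G_{T_u\circ P(\tau)}$ is the quotient of $G_{T\circ E(\tau)}$ by a closed subgroup of the centre of $K_\tau\subseteq G^\fW$.
\end{corollary}

\begin{proof}
Let $H=G_{T\circ E(\tau)}$, so that $H/K_\tau\cong G_\tau$ by \cite[Cor.\ 2.10]{Spr}. By Theorem \ref{theo:extension}(i), the topology $\rho$ induced on $G$ by $H/N_u(H)$ is unitarizable and $\tau\subseteq_c\rho$. Hence $\rho\subseteq T_u\circ P(\tau)$. Conversely $T_u\circ P(\tau)\subseteq T\circ E(\tau)$, so the unitary representations continuous for $T_u\circ P(\tau)$ extend to $H$ and are $\rho$-continuous.
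\end{proof}

\subsection{The restrictions}
We use Grothendieck's criterion \cite{Gro}: a bounded continuous $f$ is weakly almost periodic exactly when the two iterated limits of $f(x_my_n)$ agree whenever both exist.

\begin{lemma}\label{lem:local}
{\bf (i)} A Hausdorff group which is locally isomorphic to a weakly almost periodic group is weakly almost periodic.

{\bf (ii)} A weakly almost periodic function on an open subgroup remains weakly almost periodic when extended by zero.
\end{lemma}

\begin{proof}
Let $U$ be an open neighbourhood of the identity in $H$, and let $j:U\to Q$ be a continuous map into a topological group with $j(xy)=j(x)j(y)$ whenever $x,y,xy\in U$. Let $V$ be a symmetric neighbourhood with $V^3\subseteq U$, and let $f\in\fW(Q)$ satisfy $f\circ j=0$ on $U\setminus V$. The extension $\tilde f$ of $f\circ j$ by zero is continuous, as $\wbar V\subseteq U$. We show that $\tilde f\in\fW(H)$.

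Suppose both iterated limits of $\tilde f(x_my_n)$ exist and are not both zero. By symmetry, assume $\lim_m\lim_n\tilde f(x_my_n)\neq0$. After discarding finitely many $m$, we have for each $m$ that $x_my_n\in V$ for large $n$. Then $a_m=x_mx_1^{-1}\in V^2$, and $b_n=x_1y_n\in V$ for large $n$. So $\tilde f(x_my_n)=f(j(a_m)j(b_n))$, and the limits agree.

For (ii), let $U=V=Q$ be the subgroup. For (i), let $j$ be a local isomorphism and $V$ arbitrarily small, and choose $f$ equal to $1$ at the identity and to $0$ off $j(V)$.
\end{proof}

\begin{proof}[Proof of the restrictions in Theorem \ref{theo:extension}]
Let $\theta$ be the map of $H$ into the units of $H^\varpi$ in case (i), or of $H^\fW$ in case (ii), and let $N=\ker\theta$. The hypothesis gives $N\subseteq K$. Conjugation defines a continuous unitary representation of $H$ on $L^2(K)$, whose kernel is the centralizer of $K$. Hence $N\subseteq Z$.

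Suppose a net $(h_i)$ tends to the identity both in $H/K$ and under $\theta$. Every subnet has a cluster point in $K$, and this point lies in $N$. So $(h_i)$ tends to the identity in $H/N$. Thus $H/N$ embeds in $(H/K)\times\theta(H)$, and has the required property.

In case (ii), suppose $N$ is disconnected. Then it has a non-trivial character $\kappa$ with finite range. Since $H$ acts continuously on the discrete group $\what N$, the stabilizer $H_\kappa$ of $\kappa$ is open. The group $H_\kappa/\ker\kappa$ is locally isomorphic to $H_\kappa/N$, so it is weakly almost periodic by Lemma \ref{lem:local}(i). By Lemma \ref{lem:local}(ii), some member of $\fW(H)$ is non-constant on $N$. This contradicts $N=N_\fW(H)$.
\end{proof}

\subsection{A twisted sum}\label{ssec:twisted}
We construct a twisted sum of $\Ree$ and $\ell^1$ in the manner of Ribe \cite{Rib} and Kalton (see \cite{KPR}). In place of Shannon's entropy we use K\"orner's graph entropy, in the form given in \cite{CKLMS}. Permuting iterated limits, as we do below, is familiar from stable Banach spaces \cite{KrMa}.

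Order $\Omega=\En^2$ by $(l,n)<(l',n')$ if $l<l'$ and $n<n'$. Let $\fC$ be the convex set of functions $a:\Omega\to[0,1]$ whose sum over every chain is at most $1$. For $x\geq0$ in the space $c_{00}$ of finitely supported real functions on $\Omega$, put
\[
h(x)=\inf_{a\in\fC}\sum_{v:\,x_v>0}x_v\log(1/a_v).
\]
This is finite, positively homogeneous and superadditive. By averaging three members of $\fC$ we obtain
\begin{equation}\label{eq:entropy}
0\leq h(x+y+z)-h(x)-h(y)-h(z)\leq\|x+y+z\|_1\log3.
\end{equation}
If $J$ has $k$ elements, then $h(1_J)=0$ when $J$ is an antichain, and $h(1_J)=k\log k$ when $J$ is a chain, by Jensen's inequality.

Define the homogeneous function $F(x)=h(x^+)-h(x^-)$ on $c_{00}$. Applying (\ref{eq:entropy}) to both sides of
\[
(x+y)^++x^-+y^-=(x+y)^-+x^++y^+
\]
gives $|F(x+y)-F(x)-F(y)|\leq(\|x\|_1+\|y\|_1)\log3$. Therefore
\[
\|(r,x)\|=|r-F(x)|+\|x\|_1
\]
is a quasi-norm on $X=\Ree\times c_{00}$. The quotient of $X$ by the closed subspace $\Ree=\Ree\times\{0\}$ is $(c_{00},\|\cdot\|_1)$. It is unitarizable, since $e^{-\|x\|_1}$ is positive definite.

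\begin{lemma}\label{lem:twisted}
$\Ree\subseteq N_\fW(X)$.
\end{lemma}

\begin{proof}
Let $u\in\fW(X)$, $r>0$ and $k\geq2$. Put
\[
x(n_1,\dots,n_k)=\frac r{k\log k}\sum_{l=1}^k1_{\{(l,n_l)\}},
\]
which has norm $r/\log k$. Fix a free ultrafilter on $\En$, and let $s_l\in X^\fW$ be the limit along it of $(0,\frac r{k\log k}1_{\{(l,n)\}})$. By separate continuity, the iterated ultrafilter limit of $u(r,x(n_1,\dots,n_k))$, taken in any order, is the value of $u$ at the product $(r,0)s_1\cdots s_k$.

One order involves only tuples with $n_1<\dots<n_k$. For these $F(x)=r$, so $\|(r,x)\|=r/\log k$. The opposite order involves only tuples with $n_1>\dots>n_k$. For these $F(x)=0$, so $\|(r,x)-(r,0)\|=r/\log k$. Letting $k\to\infty$ gives $u(0,0)=u(r,0)$.
\end{proof}

\begin{proof}[The examples in Theorem \ref{theo:extension}(ii)]
Let $N\subseteq Z$ be closed and connected. Its dual $\what N$ is torsion-free, so the map
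\[
\exp:\mathrm{Hom}(\what N,\Ree)\to N,\qquad\kappa(\exp r)=e^{ir(\kappa)},
\]
is a continuous homomorphism with dense range. Its domain is $\Ree^J$, where $J$ is a maximal independent subset of $\what N$. Let $H$ be the quotient of $X^J\times K$ by the closed central subgroup $\{(r,\exp(-r)):r\in\Ree^J\}$. Then $K$ embeds in $H$ as a normal subgroup. Both
\[
H/K\cong(X/\Ree)^J\quad\text{and}\quad H/N\cong(X/\Ree)^J\times K/N
\]
are unitarizable, so $N_\fW(H)\subseteq N$. By Lemma \ref{lem:twisted}, $N_\fW(H)$ contains the image under $\exp$ of each coordinate line. These images generate a dense subgroup of $N$.
\end{proof}

\subsection{A local homomorphism}\label{ssec:local}
The examples for (i) rest on the following idea. The trace of an $n\times n$ matrix $M$ can be decoded from a slightly corrupted table of the values $Ma$, but it is not determined by fewer than $n$ of those values. We use two tests from coding theory: the linearity test of \cite{BLR}, with the Fourier analysis of \cite{BCHKS}, and the diamond test proposed in \cite{DiGo} and analysed in \cite{WYZ}. Everything we need about them is proved below. Fourier analysis on quotients by codes was used to obstruct embeddings by Khot and Naor \cite{KhNa}.

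Let $(R,D)$ be either $(\Zee,\Tee)$, or $\Zee/p\Zee$ and the group of $p$-th roots of unity for a prime $p$. The characters of $D^n$ are $z\mapsto z^w=\prod z_i^{w_i}$, for $w\in R^n$. For a measurable $D$-valued function $f$ on a probability space, write $\ell(f)=\|f-1\|_2$. Then $\ell(fg)\leq\ell(f)+\ell(g)$ and $\ell(f\bar g)=\|f-g\|_2$. All variables below are uniformly distributed.

Let $A_n$ be the multiplicative group of measurable maps $f:\{0,1\}^n\times D^n\to D$, modulo null sets. For $a,b\in\{0,1\}^n$ and $\sigma\subseteq\{1,\dots,n\}$, let $(a^\sigma,b^\sigma)$ be obtained from $(a,b)$ by exchanging the coordinates in $\sigma$. Let $a^{i,0}$ and $a^{i,1}$ denote $a$ with its $i$-th coordinate set to $0$ and to $1$. Define homomorphisms on $A_n$ by
\begin{align*}
\Delta f(a,b,\sigma,z)&=f(a,z)f(b,z)\wbar{f(a^\sigma,z)f(b^\sigma,z)},\\
\nabla f(a,z,z')&=f(a,z)f(a,z')\wbar{f(a,zz')},\\
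\partial_if(a,z)&=f(a^{i,1},z)\wbar{f(a^{i,0},z)},
\end{align*}
and put $t(f)=(\ell(\Delta f)^2+\ell(\nabla f)^2)^{1/2}$. Note that $t(f)\leq5\ell(f)$ and $\ell(\partial_if)\leq2\ell(f)$.

\begin{lemma}\label{lem:decode}
For every $i$ we have $\inf_{w\in R^n}\|\partial_if-z^w\|_2\leq6t(f)$.
\end{lemma}

\begin{proof}
Put $g=\partial_if$ and $t=t(f)$, and let $m(z)$ be the mean of $g(a,z)$ over $a$. Let $\sigma'$ be the symmetric difference of $\sigma$ and $\{i\}$. The function $\Delta f(a,b,\sigma',z)\wbar{\Delta f(a,b,\sigma,z)}$ has length $\ell$ at most $2t$. The points $c=a^\sigma$ and $d=b^\sigma$ are independent and uniform. On the event $c_i\neq d_i$, this function equals $g(c,z)\wbar{g(d,z)}$ or its conjugate. The event has probability $1/2$, and $g$ does not depend on the $i$-th coordinate. Hence
\[
\|g-m\|_2^2=\tfrac12\,\mathbb E|g(c,z)-g(d,z)|^2\leq4t^2.
\]
Next, $\nabla g=\partial_i\nabla f$, so $\ell(\nabla g)\leq2t$. For fixed $a$, the function $g_a=g(a,\cdot)$ satisfies, by Parseval's identity,
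\begin{align*}
\ell(\nabla g_a)^2&=2-2\sum_w|\hat g_a(w)|^2\re\hat g_a(w)\\
&\geq2-2\sup_w\re\hat g_a(w)=\inf_w\|g_a-z^w\|_2^2.
\end{align*}
So $\inf_w\|m-z^w\|_2\leq\|m-g_a\|_2+\ell(\nabla g_a)$. The mean of the right side over $a$ is at most $4t$. Adding $\|g-m\|_2\leq2t$ finishes the proof.
\end{proof}

Distinct characters are at distance $\sqrt2$. So if $t(f)<1/20$, there is a unique $w_i(f)\in R^n$ with $\|\partial_if-z^{w_i(f)}\|_2<3/10$. Define $\phi(f)\in R$ to be the trace of the matrix with columns $w_1(f),\dots,w_n(f)$. Since $9/10<\sqrt2$, we have
\begin{equation}\label{eq:additive}
\phi(fg)=\phi(f)+\phi(g)\quad\text{if }t(f),t(g)<1/40.
\end{equation}
Also $\phi(f)=0$ if $\ell(f)<1/100$. For $M\in M_n(R)$, the function $c_M(a,z)=z^{Ma}$ has $t(c_M)=0$ and $\phi(c_M)=\tr M$.

\begin{lemma}\label{lem:noise}
Let $\theta\in D\setminus\{1\}$ and $1\leq r\leq n$. Suppose that $\psi$ is positive definite on $A_n$, that $\psi(c_M)=\theta^{\tr M}$ for all $M$, and that $\re\psi(f)\geq1/2$ whenever $\ell(f)^2\leq2^{1-r}$. Then $(1-2^{-r})^n\geq1/2$.
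\end{lemma}

\begin{proof}
Identify the discrete group $B$ of all maps $y:\{0,1\}^n\to R^n$ with a subgroup of $A_n$, by sending $y$ to $z^{y(a)}$. Then $\ell(y)^2$ is $2^{1-n}$ times the size of the support of $y$. By Bochner's theorem, $\psi|_B=\int\chi\,d\nu(\chi)$ for a probability measure $\nu$ on $\what B$. A character $\chi$ has one component $\chi_a\in\what{R^n}$ for each $a$. Since $|\psi(c_M)|=1$, almost every $\chi$ satisfies $\chi(c_M)=\theta^{\tr M}$ for all $M$.

Such a $\chi$ has at least $n$ non-trivial components. Otherwise, choose $v\in R^n$ orthogonal to each $a$ with $\chi_a\neq1$, with $v$ non-zero, and primitive if $R=\Zee$. Choose $w$ with $w\cdot v=1$. Then $M=wv^{\mathsf T}$ has trace $1$, while $\chi(c_M)=\prod_a\chi_a(Ma)=1$.

Let $J\subseteq\{0,1\}^n$ have $2^{n-r}$ elements. We have $\re\psi\geq1/2$ on the subgroup of maps supported in $J$. Averaging over F{\o}lner sets of this subgroup gives
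\[
\nu\{\chi:\chi_a=1\text{ for all }a\in J\}\geq1/2.
\]
A uniformly random $J$ of this size misses $n$ given points with probability at most $(1-2^{-r})^n$. Averaging over $J$ gives the result.
\end{proof}

\begin{proof}[The examples in Theorem \ref{theo:extension}(i)]
Let $N$ be a closed subgroup of $Z$. We take $R=\Zee$. For later use, note that $R=\Zee/p\Zee$ serves equally well when $N$ has exponent $p$. Form the algebraic direct sum
\[
A=\bigoplus_{(k,n)\in N\times\En}A_n,
\]
and extend $\ell$ and $t$ to $A$ as $\ell^2$-sums over the components $f_{k,n}$. Then $t(f\bar g)$ is the distance between the images of $f$ and $g$ under the map $(\Delta-1,\nabla-1)$ into a Hilbert space. So $t$ is subadditive and $e^{-t^2}$ is positive definite. Hence $Q=A/\{t=0\}$, metrized by $t$, is unitarizable.

For $t(f)<1/20$ put
\[
\Phi(f)=\prod_{(k,n)}k^{\phi(f_{k,n})}\in N.
\]
This is central in $K$, and it is locally multiplicative by (\ref{eq:additive}). Therefore the sets
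\[
\{(f,x)\in A\times K:t(f)<\eps,\ x\Phi(f)\in O\},
\]
for $\eps<1/40$ and $O$ a conjugation-invariant neighbourhood of the identity in $K$, form a base at the identity of a group topology on $A\times K$. Their intersection is $C=\{(f,\Phi(f)^{-1}):t(f)=0\}$. Let $H=(A\times K)/C$.

The map $(f,x)\mapsto(f,x\Phi(f))$ induces a local isomorphism from $H$ to $Q\times K$. So $H$ is weakly almost periodic, by Lemma \ref{lem:local}(i). The group $K$ embeds in $H$ as a normal subgroup, with $H/K\cong Q$ and $H/N\cong Q\times K/N$. Thus $N_u(H)\subseteq N$.

The homomorphism $j:(A,\ell)\to H$, $j(f)=(f,1)C$, is continuous, because $t\leq5\ell$ and $\Phi(f)=1$ for $\ell(f)<1/100$. It sends $c_M$, placed in the component $(k,n)$, to $k^{\tr M}\in N$.

Suppose a continuous unitary representation $\pi$ of $H$ is non-trivial on the compact abelian group $N$. Then there are a unit vector $\xi$ and a non-trivial character $\kappa$ of $N$ with $\pi(x)\xi=\kappa(x)\xi$ for $x\in N$. Choose $k\in N$ with $\theta=\kappa(k)\neq1$. The function $\psi=\langle\pi(j(\cdot))\xi,\xi\rangle$ is $\ell$-continuous, so for some $r\geq1$ we have $\re\psi\geq1/2$ wherever $\ell^2\leq2^{1-r}$. Lemma \ref{lem:noise}, applied to the component $(k,n)$, gives $(1-2^{-r})^n\geq1/2$ for every $n\geq r$. This is absurd. Hence $N_u(H)=N$.
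\end{proof}

\section{Topologies on abelian groups}

\subsection{Dense homomorphisms}
Let $G$ be a locally compact abelian group. Call $G$ {\it unbounded} if $qG$ is not relatively compact for any integer $q\geq1$. Recall that $G\cong\Ree^d\times G_1$, where $G_1$ has a compact open subgroup.

If $G$ is unbounded, it has as a quotient either $\Ree$ or a discrete group of unbounded exponent. The latter may be taken countable: embed a countable subgroup of unbounded exponent in a countable divisible group, and extend the embedding to a homomorphism. If $G$ is neither unbounded nor compact, it has an infinite discrete quotient of finite exponent. Such a group is a direct sum of cyclic groups, so $G$ has a discrete quotient $(\Zee/p\Zee)^{\oplus\En}$ for some prime $p$.

The following is a variant of Rolewicz's construction of monothetic groups \cite{Rol}.

\begin{lemma}\label{lem:dense}
Let $L$ be a complete metrizable abelian group containing an increasing sequence of finite-dimensional tori $L_m$ with dense union. Every unbounded $G$ admits a continuous homomorphism into $L$ with dense range.
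\end{lemma}

\begin{proof}
We may suppose that $G$ is $\Ree$ or is countable and discrete of unbounded exponent. Then $\{\chi\in\what G:\chi^q=1\}$ is not open for any $q\geq1$. So for $0\neq w\in\Zee^d$, the closed subgroup $\{\chi\in\what G^d:\chi^w=1\}$ is nowhere dense. By Baire's theorem, the homomorphisms with dense range are dense in $\mathrm{Hom}(G,\Tee^d)$ for the compact-open topology.

Fix an invariant metric $\varrho$ on $L$, points $a_m\in L_m$ such that every tail of $(a_m)$ is dense in $L$, and increasing compact sets $C_m$ whose interiors cover $G$. Starting from $\rho_0=0$, choose inductively $\rho_m:G\to L_m$ with dense range such that
\[
\varrho(\rho_m(g),\rho_{m-1}(g))<2^{-m}\quad\text{for }g\in C_m\cup\{g_1,\dots,g_{m-1}\},
\]
and then $g_m\in G$ with $\varrho(\rho_m(g_m),a_m)<2^{-m}$. The limit $\rho$ is a continuous homomorphism, and $\varrho(\rho(g_m),a_m)<2^{1-m}$.
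\end{proof}

\subsection{Comparison of the cocompact closures}

\begin{theorem}\label{theo:lca}
Let $G$ be a locally compact abelian group.

{\bf (i)} There exist $\tau\in\fT_u(G)$ and $\tau'\in\fT(G)\setminus\fT_u(G)$ with $\tau\subseteq_c\tau'$ if and only if $G$ is non-compact. In this case $\wbar\fT_u(G)\not\subseteq\wbar\fT(G)$. If $G$ is unbounded, the kernel of $G_{\tau'}\to G_\tau$ may be taken of order two.

{\bf (ii)} There exist $\tau\in\fT(G)$ and a group topology $\tau'\subseteq\tau_G$ outside $\fT(G)$ with $\tau\subseteq_c\tau'$ if and only if $G$ is unbounded. In this case $\tau$ may be taken unitarizable.
\end{theorem}

\begin{proof}
(i) If $G$ is compact, every coarser group topology is compact, hence unitarizable. Otherwise we use the construction of Section \ref{ssec:local}. Take $R=\Zee$ and $K=N=\{\pm1\}$ if $G$ is unbounded. Take $R=\Zee/p\Zee$ and $K=N=D$ if $G$ has the quotient $(\Zee/p\Zee)^{\oplus\En}$.

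Step functions on finitely many components give an increasing sequence of subgroups $D^{d_m}$ with dense union in $(A,\ell)$. So $G$ maps continuously onto a dense subgroup of the completion of $A$. In the first case this is Lemma \ref{lem:dense}. In the second, $G$ maps onto every countable abelian group of exponent $p$.

The map $j:A\to H$ is onto, since its range contains $K$. We thus get a continuous homomorphism with dense range from $G$ to the completion $\tilde H$ of $H$. Let $\tau'$ and $\tau$ be induced by $\tilde H$ and $\tilde H/K$. Then $G_{\tau'}=\tilde H$ is weakly almost periodic and not unitarizable, while $G_\tau=\tilde H/K$ is the completion of $Q$. This gives the required pair.

Next let $\rho=T\circ E(\tau)=T\circ E(\tau')$. The map $G_\rho\to\tilde H$ is open with compact kernel, so the preimage $K'$ of $K$ is compact. Suppose $G_\rho$ is unitarizable. The characters of $K'$ which occur in unitary representations of $G_\rho$ form a subgroup of $\what{K'}$ separating points, so they exhaust $\what{K'}$. In particular a non-trivial character of $K$ occurs. Its isotypic subspace is a representation of $\tilde H$, contradicting $N_u(H)=K$. So $\rho\notin\fT_u(G)$.

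The topology $\bar\tau=T_u\circ P(\tau)$ is unitarizable and satisfies $\tau\subseteq_c\bar\tau$. Hence $T\circ E(\bar\tau)=\rho\neq\bar\tau$, and $\bar\tau\in\wbar\fT_u(G)\setminus\wbar\fT(G)$.

(ii) Suppose $qG$ is relatively compact, $\tau\in\fT(G)$ and $\tau\subseteq_c\tau'\subseteq\tau_G$. Multiplication by $q$ maps $H=G_{\tau'}$ continuously into a compact group, so it annihilates $N_\fW(H)$. By Theorem \ref{theo:extension}(ii), $N_\fW(H)$ is compact and connected. Having finite exponent, it is trivial. The same theorem now shows that $H$ is weakly almost periodic, so $\tau'\in\fT(G)$.

Suppose instead that $G$ is unbounded. Let $\Lambda$ be the group of integer points in the space $X$ of Section \ref{ssec:twisted}. Its non-zero elements have quasi-norm at least $1$, so $H=X/\Lambda$ is metrizable. It is an increasing union of tori. By Lemma \ref{lem:twisted}, the circle $K=\Ree/\Zee$ lies in $N_\fW(H)$. The quotient $H/K$ is $\Tee^{\oplus\Omega}$ with the topology given by $\sum_v|1-z_v|$. This is unitarizable, since $\exp(-\sum_v|1-z_v|)$ is positive definite. Apply Lemma \ref{lem:dense} to the completion $\tilde H$, and let $\tau'$ and $\tau$ be induced by $\tilde H$ and $\tilde H/K$.
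\end{proof}

\subsection{A group with only constant weakly almost periodic functions}
Iterating the twisted sum gives a topology which the correspondence cannot distinguish from the indiscrete one.

\begin{theorem}\label{theo:trivial}
There is a non-trivial monothetic Polish group $L$ on which every weakly almost periodic function is constant. Every unbounded locally compact abelian group maps continuously onto a dense subgroup of $L$.
\end{theorem}

\begin{proof}
By the Aoki--Rolewicz theorem (see \cite{KPR}), for some $p\in(0,1]$ the space $X$ has an equivalent quasi-norm whose $p$-th power is subadditive. Normalize it so that $x_0=(1,0)$ has norm $1$. Given a $p$-normed space $Y$ of countable dimension and a unit vector $y\in Y$, put
\[
Y'=(Y\oplus_pX)/\Ree(y,-x_0).
\]
This is again $p$-normed and of countable dimension. It contains $Y$ isometrically, because $\|y'-ry\|^p+|r|^p\geq\|y'\|^p$ for all $y'\in Y$ and $r\in\Ree$. There is a continuous linear map $X\to Y'$ sending $x_0$ to $y$.

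Start from $Y=\Ree$ and repeat this step countably often, extending a basis of unit vectors at each stage, so that every basis vector is eventually treated. The union is a $p$-normed space $Y$ with a Hamel basis $(y_n)$, each member of which is the image of $x_0$ under a continuous linear map $X\to Y$. By Lemma \ref{lem:twisted}, each line $\Ree y_n$ lies in $N_\fW(Y)$. So $N_\fW(Y)=Y$.

Finite-dimensional subspaces are closed, so we may choose $\lambda_n>0$ such that $\lambda_ny_n$ has distance at least $1$ from the span of $y_1,\dots,y_{n-1}$. Then $\Lambda=\bigoplus_n\Zee\lambda_ny_n$ is discrete. Let $L$ be the completion of $Y/\Lambda$. It is a non-trivial Polish group, and its weakly almost periodic functions are constant because those of $Y$ are. Since $Y/\Lambda$ is an increasing union of tori, Lemma \ref{lem:dense} applies. Taking $G=\Zee$ shows that $L$ is monothetic.
\end{proof}

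\begin{remark}
It is asked in \cite[Rem.\ 3.9(ii)]{Spr} whether $\fW(G/N)$ must separate the points of $G/N$ when $G$ is weakly almost periodic and $N$ is a closed normal subgroup. It need not separate any two points, even for unitarizable abelian $G$. Indeed, $L$ is a quotient of the free abelian topological group on the space $L$, and that group is unitarizable by Uspenskij's theorem \cite{Usp}.
\end{remark}

\end{document}
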